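\documentclass[letterpaper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Stochastic NSEs with rough noise: a short proof]{A short proof of existence for the stochastic Navier-Stokes equations with rough multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak and Ferrario on martingale solutions of the Navier-Stokes equations in $\R^d$ ($d=2,3$) with a multiplicative noise that is not of trace class in the energy space. A delay in the noise reduces the approximating problem to an ordinary differential equation. The continuity required of the noise coefficient is the local one adopted in those authors' later work; we show that under norm continuity alone the theorem is false. For $d=2$ and a Lipschitz coefficient, the same approximations converge to the unique strong solution.
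\end{abstract}

\maketitle

\section{Introduction}
This note concerns the stochastic Navier-Stokes equations
\begin{equation}\label{ns}
\begin{cases}
dv+[-\Delta v+(v\cdot\nabla)v+\nabla p]\,dt=G(v)\,dw+f\,dt,\\
\nabla\cdot v=0,\qquad v(0)=v_0,
\end{cases}
\end{equation}
on $[0,T]\times\R^d$, $d=2,3$. Here $v$ is the velocity, $p$ the pressure, $f$ a deterministic force and $w$ a cylindrical Wiener process. The initial velocity has finite energy. The value of the viscosity plays no role and is set to one.

For a noise of trace class in the energy space $H$, martingale solutions were constructed by Mikulevicius and Rozovskii \cite{MR} in $\R^d$ and by Brze\'zniak and Motyl \cite{BM} in unbounded domains. Flandoli and G\c{a}tarek \cite{FG} allowed a rougher noise in bounded planar domains. Brze\'zniak and Ferrario \cite[Theorem 3.6]{BF} treated $\R^2$ and $\R^3$ with a noise of any Sobolev order $-g>-1$. They smooth the noise and solve the smoothed equations by the existence theorem of \cite{BM}. Then they run a second compactness argument, in a nonmetrizable space, and conclude by Jakubowski's theorem \cite{Ja} and a martingale representation theorem.

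Our purpose is to prove their theorem directly. One of its hypotheses has to be made precise first. In \cite{BF} the coefficient $G$ is required to be ``continuous'' on $H$.\footnote{Hypotheses and statement numbers of \cite{BF} refer to its arXiv text, which we have not compared with the journal version.} \emph{If this means norm continuity, the theorem is false}: Proposition \ref{counter} gives a counterexample in both dimensions. The approximations in \cite{BF} converge only weakly and locally in space, and $G$ has to respect this convergence. In their sequel \cite[Section 2]{BF2} the same authors assume instead continuity for the local or for the weak topology of $H$. We prove all the conclusions of the theorem under a condition, {\bf (GC)} below, which follows from either of these two assumptions. We also allow $f\in L^2(0,T;H^{-1})$, where \cite{BF} needs a time exponent larger than $2$.

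We keep the splitting $v=z+u$ of \cite{FG}, where $z$ is a stochastic convolution, and the $L^4$ estimate of $z$ and energy estimate of $u$ used in \cite{BF}. Both estimates are reproved below. The simplification lies in what surrounds them.
\begin{itemize}
\item We do not smooth the noise. We delay its argument, as Tonelli and Carath\'eodory did for ordinary differential equations, and apply Friedrichs' frequency cut-off (see, e.g., \cite{BD}) to $u$ alone. Then $z$ is explicit and $u$ solves an ordinary differential equation. No existence theorem for stochastic equations is used.
\item We pass to the limit once, by the classical Skorokhod theorem applied to the coordinates of the approximations together with their norms. Adjoining such a scalar variable is the device behind the proof in \cite{Ja}. Here it replaces the nonmetrizable path space.
\item We keep the Wiener process and identify the limit by the scalar It\^o isometry and Fatou's lemma. This is a form of Skorokhod's step function argument, cf.\ \cite{Be,DGT}; see \cite{HS,OS} for other ways to avoid martingale representation.
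\end{itemize}

Section \ref{sec-mf} fixes the notation and the assumptions, and Section \ref{sec-e} contains the whole existence proof. Section \ref{sec-u} recovers pathwise uniqueness and strong existence for $d=2$. The Appendix states two standard facts of stochastic calculus and presents the counterexample.

\section{Mathematical framework}\label{sec-mf}
We write $L^p=L^p(\R^d;\R^d)$ and $J^s=(I-\Delta)^{s/2}$. The space $H^{s,p}_\sol$ consists of the divergence free tempered distributions $y$ with $\|y\|_{H^{s,p}}=\|J^sy\|_{L^p}<\infty$. We put $H^s=H^{s,2}_\sol$ and $H=H^0$, and $\lb\cdot,\cdot\rb$ is the $L^2$ pairing. Let $P_r$ be the Fourier multiplier with symbol $1_{\{|\xi|\le r\}}$. It is an orthogonal projection in each $H^s$, and $\cD=\bigcup_nP_nH$ is dense in each $H^s$.

Let $A=-\Delta$. For $0<t\le T$, $0\le a\le2$ and $p\in\{2,4\}$, the heat semigroup satisfies
\begin{equation}\label{heat}
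\|e^{-tA}y\|_{H^{s+a,p}}\le Ct^{-a/2}\|y\|_{H^{s,p}},\qquad
\|y-e^{-tA}y\|_{H^s}\le t^{a/2}\|y\|_{H^{s+a}} .
\end{equation}
The nonlinear term is given by $\lb B(u,v),\phi\rb=-\int((u\cdot\nabla)\phi)\cdot v\,dx$. By H\"older's inequality and $\|\nabla\phi\|_{L^\infty}\le C\|\phi\|_{H^3}$,
\begin{equation}\label{B}
\|B(u,v)\|_{H^{-1}}\le\|u\|_{L^4}\|v\|_{L^4},\qquad
\|B(u,v)\|_{H^{-3}}\le C\|u\|_H\|v\|_H .
\end{equation}
For $u\in H$ and $\phi\in\cD$ we have $\lb B(u,\phi),\phi\rb=-\frac12\int u\cdot\nabla|\phi|^2dx=0$. We also use the interpolation inequalities
\begin{equation}\label{GN}
\|u\|_{L^4}\le C\|u\|_H^{1-d/4}\|u\|_{H^1}^{d/4},\qquad
\|u\|_{H^{(1-\theta)r+\theta s}}\le\|u\|_{H^r}^{1-\theta}\|u\|_{H^s}^{\theta}\quad(0\le\theta\le1).
\end{equation}

Let $Y$ be a separable Hilbert space with orthonormal basis $(e_j)$, and let $w=\sum_jw^je_j$ be a $Y$-cylindrical Wiener process. Filtrations satisfy the usual conditions, and $\gamma(Y;E)$ denotes the $\gamma$-radonifying operators (see the Appendix). Throughout,
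\[
v_0\in H,\qquad f\in L^2(0,T;H^{-1}),\qquad g\in(0,1),\qquad\delta=\frac{1-g}2,\qquad\beta=\frac\delta8 .
\]
The coefficient $G$ is always assumed to satisfy, for some constant $K$,
\begin{enumerate}
\item[{\bf (G1)}] $\|G(x)\|_{\gamma(Y;H^{-g})}\le K$ for all $x\in H$;
\item[{\bf (G2)}] $\|G(x)\|_{\gamma(Y;H^{-g,4}_\sol)}\le K$ for all $x\in H$.
\end{enumerate}
Nothing changes if the exponent $g\in(0,1)$ in {\bf (G2)} differs from that in {\bf (G1)}. For $\phi\in H^g$ define $G(x)^*\phi\in Y$ by $(G(x)^*\phi,y)_Y=\lb G(x)y,\phi\rb$, so that $\|G(x)^*\phi\|_Y\le K\|\phi\|_{H^g}$. In Section \ref{sec-e} we assume in addition
\begin{enumerate}
\item[{\bf (GC)}] if $(x_n)$ is bounded in $H$ and $x_n\to x$ in $L^2_\loc$, then $G(x_n)^*\phi\to G(x)^*\phi$ in $Y$ for every $\phi\in\cD$.
\end{enumerate}
In Section \ref{sec-u} we assume instead
\begin{enumerate}
\item[{\bf (G3)}] $\|G(x)-G(x')\|_{\gamma(Y;H^{-g})}\le L\|x-x'\|_{H^{-g}}$ for all $x,x'\in H$.
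\end{enumerate}

\begin{remark}
i) The sequences in {\bf (GC)} converge both locally and weakly. So {\bf (GC)} holds if the maps $x\mapsto G(x)^*\phi$ are continuous for either of these topologies, which is the assumption of \cite{BF2}.

ii) Under {\bf (GC)} or {\bf (G3)}, the function $x\mapsto\lb G(x)e_j,\phi\rb$ is continuous on $H$ for each $j$ and each test field $\phi$. Countably many such pairings separate the points of the separable spaces in {\bf (G1)} and {\bf (G2)}, so $G$ is a Borel map into both.
\end{remark}

For a path $v$ and $\phi\in H^2$ put
\[
M_t^\phi(v)=\lb v(t)-v_0,\phi\rb+\int_0^t\big[\lb v,A\phi\rb+\lb B(v,v)-f,\phi\rb\big]\,ds .
\]

\begin{definition}
Given a stochastic basis with a $Y$-cylindrical Wiener process $w$, a \emph{solution} of \eqref{ns} is a progressively measurable $H$-valued process $v$, with paths a.s.\ weakly continuous in $H$ and in $L^2(0,T;L^4)$, such that for all $t\in[0,T]$ and $\phi\in H^2$
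\begin{equation}\label{sol}
M_t^\phi(v)=\int_0^t\big(G(v(s))^*\phi,dw(s)\big)_Y\qquad\text{a.s.}
\end{equation}
A \emph{martingale solution} consists of a basis, a Wiener process and a solution.
\end{definition}

This is the notion used in \cite{BF}. Both sides of \eqref{sol} are continuous in probability with respect to $\phi\in H^2$, so it suffices to check \eqref{sol} for $\phi\in\cD$.

\section{Existence of solutions}\label{sec-e}

\subsection{The approximating equation}
Fix any stochastic basis with a Wiener process $w$. For $n\ge1$ we set $v_n(t)=v_0$ for $t<0$ and $v_n=z_n+u_n$ on $[0,T]$, where
\begin{gather}
z_n(t)=\int_0^te^{-(t-s)A}G\big(v_n(s-\tfrac1n)\big)\,dw(s),\label{zn}\\
u_n'+Au_n+P_nB(u_n+z_n,u_n+z_n)=P_nf,\qquad u_n(0)=P_nv_0.\label{un}
\end{gather}
The next two lemmas both construct these processes and estimate them.

\begin{lemma}\label{lem-z}
Let $\Phi$ be progressively measurable and bounded by $K$ in $\gamma(Y;H^{-g})$ and in $\gamma(Y;H^{-g,4}_\sol)$. Then $z(t)=\int_0^te^{-(t-r)A}\Phi(r)\,dw(r)$ has a version with
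\[
\E\|z\|^8_{L^8(0,T;L^4)}+\E\|z\|_{C^\beta([0,T];H^\delta)}\le C(d,g,K,T).
\]
\end{lemma}

\begin{proof}
By \eqref{heat}, the norm of the integrand in $\gamma(Y;L^4)$ is at most $C(t-r)^{-g/2}$, which is square integrable. Burkholder's inequality \eqref{BDG} gives $\E\|z(t)\|_{L^4}^8\le C$, and we integrate in $t$.

Since $g+\frac32\delta=1-\frac\delta2$, the norm of the integrand in $\gamma(Y;H^{3\delta/2})$ is at most $C(t-r)^{\delta/4-1/2}$. Let $m\ge2$ and $s<t$, and write
\[
z(t)-z(s)=\int_s^te^{-(t-r)A}\Phi(r)\,dw(r)+(e^{-(t-s)A}-I)z(s).
\]
By \eqref{BDG}, in $L^m(\Omega;H^{3\delta/2})$ the integral has norm at most $C_m(t-s)^{\delta/4}$ and $z(s)$ has norm at most $C_m$. The second bound in \eqref{heat} now gives $\|z(t)-z(s)\|_{L^m(\Omega;H^\delta)}\le C_m(t-s)^{\delta/4}$. Kolmogorov's criterion with $m>8/\delta$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-u}
Let $z\in C([0,T];H)\cap L^8(0,T;L^4)$. Equation \eqref{un} with $z$ in place of $z_n$ has a unique solution $u:[0,T]\to P_nH$. With $C$ independent of $n$,
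\begin{equation}\label{energy}
\|u(t)\|_H^2+\int_0^t\|u\|_{H^1}^2ds\le(1+\|v_0\|_H^2)\exp\Big(C\int_0^t\big(1+\|z\|_{L^4}^8+\|f\|_{H^{-1}}^2\big)ds\Big).
\end{equation}
Moreover $u(t)$ is a continuous function of $z|_{[0,t]}$ for the norm of $C([0,t];H)$.
\end{lemma}

\begin{proof}
The operator $A$ is bounded on $P_nH$, and $P_nB$ is a bounded bilinear map on $H$ by \eqref{B}. So this is a locally Lipschitz ordinary differential equation in $P_nH$, and it suffices to prove \eqref{energy} on the interval of existence. Since $\lb B(u+z,u),u\rb=0$,
\[
\tfrac12\tfrac d{dt}\|u\|_H^2+\|u\|_{H^1}^2=\|u\|_H^2+\lb f,u\rb-\lb B(u+z,z),u\rb .
\]
By \eqref{B} and \eqref{GN},
\[
|\lb B(u+z,z),u\rb|\le C\|z\|_{L^4}\|u\|_H^{1-d/4}\|u\|_{H^1}^{1+d/4}+\|z\|_{L^4}^2\|u\|_{H^1}.
\]
As $8/(4-d)\le8$, Young's inequality yields
\[
\tfrac d{dt}\|u\|_H^2+\|u\|_{H^1}^2\le C\big(1+\|z\|_{L^4}^8+\|f\|_{H^{-1}}^2\big)\big(1+\|u\|_H^2\big),
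\]
and Gronwall's lemma gives \eqref{energy}.
\end{proof}

If $v_n$ is known before time $k/n$, then \eqref{zn} defines $z_n$ up to time $(k+1)/n$, and Lemma \ref{lem-u} defines $u_n$ up to the same time. Starting from $k=0$, we obtain an adapted process $v_n$ with paths in $C([0,T];H)$.

Variation of constants in the spaces $P_nH$ shows that the process of Lemma \ref{lem-z} satisfies $dz+Az\,dt=\Phi\,dw$ when tested on $\cD$. Adding \eqref{un}, we get, for $\phi\in\cD$ and $n$ so large that $P_n\phi=\phi$,
\begin{equation}\label{approx}
M_t^\phi(v_n)=\int_0^t\big(G(v_n(s-\tfrac1n))^*\phi,dw(s)\big)_Y .
\end{equation}

\subsection{Tightness}
All our estimates are collected in the single quantity
\[
N(v)=\sup_{0\le t\le T}\|v(t)\|_H+\|v\|_{L^{2/\delta}(0,T;H^\delta)}+\|v\|_{L^{8/d}(0,T;L^4)}+\|v\|_{C^\beta([0,T];H^{-3})}.
\]

\begin{proposition}\label{bound}
The sequence $N(v_n)$ is bounded in probability.
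\end{proposition}

\begin{proof}
For $N(z_n)$ this follows from Lemma \ref{lem-z}. By that lemma and \eqref{energy}, $u_n$ is bounded in probability in $C([0,T];H)\cap L^2(0,T;H^1)$. By \eqref{GN}, this controls the first three terms of $N(u_n)$. Finally,
\[
\|u_n'\|_{H^{-3}}\le\|u_n\|_H+C\|v_n\|_H^2+\|f\|_{H^{-1}} .
\]
So $u_n'$ is bounded in probability in $L^2(0,T;H^{-3})$, which controls the last term because $\beta\le\frac12$.
\end{proof}

Fix an orthonormal basis $(\phi_k)$ of $H$ contained in $\cD$. We identify a weakly continuous path $v$ with its sequence of coordinates $(\lb v,\phi_k\rb)_k$, an element of the Polish space $\cC=C([0,T])^{\mathbb N}$. At all other elements of $\cC$ we set $N=\infty$. Likewise we regard $w=(w^j)_j$ as a random element of $\cC$.

\begin{lemma}\label{compact}
For every $R<\infty$ the set $\{N\le R\}$ is compact in $\cC$. For $\phi\in\cD$ and $t\in[0,T]$, the function $M_t^\phi$ is continuous on this set. Under {\bf (GC)}, so is the map $v\mapsto G(v)^*\phi\in L^2(0,T;Y)$.
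\end{lemma}

\begin{proof}
The last term of $N$ bounds each coordinate in $C^\beta([0,T])$, so the set is relatively compact by the Arzel\`a-Ascoli theorem. Let $(y_n)$ be a sequence in it that converges in $\cC$. Since $\|y_n(t)\|_H\le R$, there is a weakly continuous path $y$ with $y_n(t)\rightharpoonup y(t)$ in $H$ for every $t$. Weak lower semicontinuity of the norms and Fatou's lemma give $N(y)\le R$. This proves compactness.

Put $\rho_n=y_n-y$ and fix $\eps\in(0,T]$. The heat kernel is square integrable, so $e^{-\eps A}\rho_n\to0$ pointwise and boundedly on $[0,T]\times\R^d$. On the other hand, \eqref{heat} gives
\[
\|\rho_n-e^{-\eps A}\rho_n\|_{L^2(0,T;H)}\le CR\,\eps^{\delta/2}.
\]
Hence $y_n\to y$ in $L^2(0,T;L^2_\loc)$.

It follows that $y_n\otimes y_n\to y\otimes y$ in $L^1(0,T;L^1_\loc)$. These products are bounded in $L^1((0,T)\times\R^d)$, while $\nabla\phi$ is bounded and vanishes at infinity. So the nonlinear term of $M_t^\phi(y_n)$ converges to that of $M_t^\phi(y)$. The linear terms converge by weak convergence.

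Finally, every subsequence has a further subsequence along which $y_n(s)\to y(s)$ in $L^2_\loc$ for a.e.\ $s$. The last assertion follows from {\bf (GC)} and bounded convergence.
\end{proof}

In particular $N$ is Borel on $\cC$, and the two maps of the lemma are Borel on $\{N<\infty\}$.

\subsection{Convergence}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, $v_0\in H$ and $f\in L^2(0,T;H^{-1})$. Under {\bf (G1)}, {\bf (G2)} and {\bf (GC)}, problem \eqref{ns} has a martingale solution whose paths belong a.s.\ to
\begin{equation}\label{reg}
L^{\frac4{1-g}}(0,T;H^{\frac{1-g}2})\cap L^{\frac8d}(0,T;L^4).
\end{equation}
For $d=2$ they also belong a.s.\ to $C([0,T];H)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the limit.} By Proposition \ref{bound} and Lemma \ref{compact}, the laws of the triples $(v_n,w,N(v_n))$ are tight on $\cC\times\cC\times\R$. By the theorems of Prokhorov and Skorokhod, a subsequence has copies $(\tilde v_n,\tilde w_n,N_n)$, on another probability space, that converge a.s.\ to some $(\tilde v,\tilde w,N_\infty)$. Equality in law gives $N(\tilde v_n)=N_n$ a.s. A convergent real sequence is bounded, so
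\[
\sup_nN(\tilde v_n)<\infty\qquad\text{a.s.}
\]
Thus Lemma \ref{compact} applies path by path. In particular $N(\tilde v)<\infty$ a.s., which gives weak continuity and \eqref{reg}.

For each $t$, the increments of $\tilde w_n$ after time $t$ are independent of $(\tilde v_n,\tilde w_n)|_{[0,t]}$, and independence is preserved by a.s.\ limits. So $\tilde w$ is a cylindrical Wiener process for the usual augmentation of the filtration generated by $(\tilde v,\tilde w)$. The process $\tilde v$ is progressively measurable, because its coordinates are continuous and adapted.

\emph{Step 2: the equation.} Fix $t$ and $\phi\in\cD$. With $\tilde v_n=v_0$ at negative times, put
\[
h_n(s)=G(\tilde v_n(s-\tfrac1n))^*\phi,\qquad h(s)=G(\tilde v(s))^*\phi .
\]
These processes are bounded by $K\|\phi\|_{H^g}$. By Lemma \ref{compact} and the continuity of translations in $L^2$, almost surely
\[
M_t^\phi(\tilde v_n)\to M_t^\phi(\tilde v)\qquad\text{and}\qquad h_n\to h\ \text{ in }L^2(0,T;Y).
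\]

Divide $[0,T]$ into $m$ equal intervals. For $k\in L^2(0,T;Y)$ let $S_mk$ be zero on the first interval. On each later interval let it be the mean of $k$ over the preceding one, projected onto the span of the $e_j$ with $j\le m$. The $S_m$ are contractions of $L^2(0,T;Y)$, and $S_mk\to k$ for continuous $k$, hence for all $k$. The integral $I_m(k,w)=\int_0^t(S_mk,dw)_Y$ is a finite sum and is continuous in $(k,w)\in L^2(0,T;Y)\times\cC$. For large $n$ we have
\[
\tilde\E\,|M_t^\phi(\tilde v_n)-I_m(h_n,\tilde w_n)|^2\le\tilde\E\,\|h_n-S_mh_n\|^2_{L^2(0,T;Y)} .
\]
Indeed, both sides depend only on the law of $(\tilde v_n,\tilde w_n)$, and for $(v_n,w)$ the inequality follows from \eqref{approx} and the It\^o isometry. Let $n\to\infty$, with Fatou's lemma on the left and bounded convergence on the right:
\[
\tilde\E\,|M_t^\phi(\tilde v)-I_m(h,\tilde w)|^2\le\tilde\E\,\|h-S_mh\|^2_{L^2(0,T;Y)} .
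\]
As $m\to\infty$ the right side tends to zero, and so $I_m(h,\tilde w)\to\int_0^t(h,d\tilde w)_Y$ in mean square. This proves \eqref{sol}.

\emph{Step 3: continuity for $d=2$.} Now $\tilde v\in L^4(0,T;L^4)$, so $F=f-B(\tilde v,\tilde v)$ belongs to $L^2(0,T;H^{-1})$ a.s. Let $z$ be the process of Lemma \ref{lem-z} for $\Phi=G(\tilde v)$ and $\tilde w$, and let $u=\tilde v-z$. Almost surely, for all $n$,
\[
(P_nu)'+AP_nu=P_nF,\qquad P_nu(0)=P_nv_0 .
\]
Put $Q=P_n-P_m$. Pairing the equation for $Qu$ with $Qu$ gives
\[
\|Qu\|_{C([0,T];H)}+\|Qu\|_{L^2(0,T;H^1)}\le C\big(\|Qv_0\|_H+\|QF\|_{L^2(0,T;H^{-1})}\big),
\]
and the right side tends to zero as $n,m\to\infty$. Hence $u\in C([0,T];H)\cap L^2(0,T;H^1)$, and $\tilde v=z+u\in C([0,T];H)$.
\end{proof}

\begin{remark}
In \cite{BF} the energy estimate is applied to weak solutions of the smoothed equations, and for $d=3$ maximal parabolic regularity is invoked to give a meaning to its terms. In Lemma \ref{lem-u} it is a computation for an ordinary differential equation. Note also that the proof above never uses It\^o's formula for the energy.
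\end{remark}

\section{Pathwise uniqueness for $d=2$}\label{sec-u}
In this section $d=2$ and {\bf (G3)} replaces {\bf (GC)}. In \cite[Theorem 4.2]{BF} strong existence is deduced from the existence theorem by the Yamada-Watanabe principle. Since {\bf (G3)} does not imply {\bf (GC)}, we show instead that $(v_n)$ is a Cauchy sequence; compare the treatment of Galerkin approximations in \cite{GZ}. One estimate gives both this and uniqueness. It is the $H^{-g}$ estimate of \cite[Section 4]{BF}, with the exponential weight of Schmalfuss \cite{Sc}.

\begin{lemma}\label{lem-B}
Let $x_1,x_2\in H\cap L^4$ and $V=x_1-x_2\in H^{1-g}$. Then
\[
2|\lb B(x_1,x_1)-B(x_2,x_2),J^{-2g}V\rb|\le\|V\|^2_{H^{1-g}}+C\sum_{i=1}^2\|x_i\|_H^{2g/\delta}\|x_i\|_{L^4}^4\,\|V\|^2_{H^{-g}} .
\]
\end{lemma}

\begin{proof}
The difference is $B(V,x_1)+B(x_2,V)$. Let $q=4/(1+g)$, so that $2/q+\delta=1$. In the plane $H^\delta\subset L^q$ and $H^g\subset L^{1/\delta}$. Hence, by \eqref{GN}, the term containing $x_i$ is bounded by
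\[
\|x_i\|_{L^q}\|V\|_{L^q}\|\nabla J^{-2g}V\|_{L^{1/\delta}}
\le C\|x_i\|_{L^q}\|V\|_{H^{-g}}^{\delta}\|V\|_{H^{1-g}}^{2-\delta}.
\]
Now use Young's inequality and $\|x_i\|_{L^q}\le\|x_i\|_H^g\|x_i\|_{L^4}^{1-g}$.
\end{proof}

\begin{theorem}\label{strong}
Let $d=2$, $v_0\in H$ and $f\in L^2(0,T;H^{-1})$, and assume {\bf (G1)}--{\bf (G3)}. On every stochastic basis with a $Y$-cylindrical Wiener process, \eqref{ns} has a solution with paths in $C([0,T];H)$ and in \eqref{reg}. Any two solutions with paths in $L^4(0,T;L^4)$ are indistinguishable.
\end{theorem}

The uniqueness proof of \cite{BF} also takes the additional regularity \eqref{reg} for granted. We make no claim about solutions that are only in $L^2(0,T;L^4)$.

\begin{proof}
Let each of $v^1,v^2$ be either a solution with paths in $L^4(0,T;L^4)$ or one of the approximations $v_n$. Then
\[
dv^i+[Av^i+B(v^i,v^i)]\,dt=(f+a^i)\,dt+(G(v^i)+b^i)\,dw .
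\]
The errors $a^i,b^i$ vanish for a solution, and for $v_n$ they are
\[
a_n=(I-P_n)(B(v_n,v_n)-f),\qquad b_n(t)=G(v_n(t-\tfrac1n))-G(v_n(t)).
\]
By construction, or by Step 3 above, $v^i=z+u$ with $z$ as in Lemma \ref{lem-z} and $u\in C([0,T];H)\cap L^2(0,T;H^1)$. Plancherel's theorem gives
\[
\int_0^T\|e^{-tA}y\|^2_{H^{1-g}}dt\le(T+\tfrac12)\|y\|^2_{H^{-g}} .
\]
So, by the It\^o isometry, $z$ and hence $v^i$ belong to $L^2(0,T;H^{1-g})$ a.s.

We may therefore apply It\^o's formula \eqref{Ito} to $V=v^1-v^2$. With $C$ as in Lemma \ref{lem-B}, put
\begin{gather*}
\psi=2+2L^2+C\sum_{i=1}^2\|v^i\|_H^{2g/\delta}\|v^i\|_{L^4}^4,\qquad
X(t)=e^{-\int_0^t\psi\,ds}\|V(t)\|^2_{H^{-g}},\\
\mathcal E(t)=\|V(0)\|^2_{H^{-g}}+\int_0^t\big(\|a^1-a^2\|^2_{H^{-1-g}}+2\|b^1-b^2\|^2_{\gamma(Y;H^{-g})}\big)ds .
\end{gather*}
The viscous term contributes $2\|V\|^2_{H^{-g}}-2\|V\|^2_{H^{1-g}}$ to \eqref{Ito}. The $H^{1-g}$ part absorbs the terms $\|V\|^2_{H^{1-g}}$ in Lemma \ref{lem-B} and in
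\[
2|\lb a^1-a^2,J^{-2g}V\rb|\le\|V\|^2_{H^{1-g}}+\|a^1-a^2\|^2_{H^{-1-g}} .
\]
Using {\bf (G3)} for the noise, we obtain $0\le X\le\mathcal E+\mathcal M$, where $\mathcal M$ is a continuous local martingale starting at $0$. For $\eta>0$, the process $\eta+\mathcal M$, stopped when $\mathcal E$ first exceeds $\eta$, is a nonnegative supermartingale. Its maximal inequality gives Lenglart's bound \cite{Le}
\begin{equation}\label{stab}
\PP\Big(\sup_{t\le T}X(t)>\eps\Big)\le\frac\eta\eps+\PP\big(\mathcal E(T)>\eta\big),\qquad\eps,\eta>0.
\end{equation}
For two solutions $\mathcal E=0$, so $X=0$. This proves uniqueness.

Next take $v^1=v_n$ and $v^2=v_m$. By \eqref{B}, {\bf (G3)} and interpolation between $H$ and $H^{-3}$,
\begin{gather*}
\|a_n\|_{H^{-1-g}}\le n^{-g}\big(\|v_n\|_{L^4}^2+\|f\|_{H^{-1}}\big),\\
\|b_n(t)\|_{\gamma(Y;H^{-g})}\le2K\,1_{\{t<1/n\}}+2L\,n^{-\beta g/3}N(v_n).
\end{gather*}
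By Proposition \ref{bound}, $\mathcal E(T)\to0$ in probability as $n,m\to\infty$, while $\int_0^T\psi\,ds$ stays bounded in probability. So \eqref{stab} shows that $v_n$ converges in probability in $C([0,T];H^{-g})$ to an adapted process $v$. Pass to a subsequence that converges a.s.

Along any fixed subsequence, Proposition \ref{bound} and Fatou's lemma give $\liminf N(v_n)<\infty$ a.s. Hence $N(v)<\infty$ a.s.\ by Lemma \ref{compact}. Fix $t$ and $\phi\in\cD$. By {\bf (G3)}, the bound on $b_n$ and bounded convergence, the right side of \eqref{approx} tends to that of \eqref{sol} in mean square, hence a.s.\ along a further subsequence. For a.e.\ $\omega$ this subsequence contains one along which $N(v_n(\omega))$ is bounded, and there $M_t^\phi(v_n)\to M_t^\phi(v)$ by Lemma \ref{compact}. So $v$ satisfies \eqref{sol}. Its paths are continuous in $H$ by Step 3 above.
\end{proof}

\section{Appendix}

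\subsection{Stochastic integrals}
For the spaces $E$ used here, $\gamma(Y;E)$ consists of the operators $S:Y\to E$ for which $\sum_j\gamma_jSe_j$ converges in $L^2(\Omega;E)$, where the $\gamma_j$ are independent standard Gaussian variables. The norm of $S$ is the norm of this sum. For Hilbert $E$ it is the Hilbert-Schmidt norm, and $\|US\|_\gamma\le\|U\|\,\|S\|_\gamma$ for every bounded operator $U$. We quote two results.

\emph{Burkholder's inequality} \cite{Br,On}. Let $E$ be $L^4$ or a separable Hilbert space, and let $m\ge2$. If $\Psi$ is progressively measurable and $\|\Psi(r)\|_{\gamma(Y;E)}\le k(r)$ for a deterministic $k\in L^2(s,t)$, then
\begin{equation}\label{BDG}
\Big\|\int_s^t\Psi\,dw\Big\|_{L^m(\Omega;E)}\le C_m\|k\|_{L^2(s,t)} .
\end{equation}

\emph{It\^o's formula for the square of the norm} \cite{KR}, used only in Section \ref{sec-u}. Let $V$ be a continuous adapted $H^{-g}$-valued process with $dV=F\,dt+\Psi\,dw$, where $F$ and $\Psi$ are progressively measurable. Suppose that a.s.\ $V\in L^2(0,T;H^{1-g})$, $F\in L^2(0,T;H^{-1-g})$ and $\Psi\in L^2(0,T;\gamma(Y;H^{-g}))$. Then
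\begin{equation}\label{Ito}
d\|V\|^2_{H^{-g}}=\big(2\lb F,J^{-2g}V\rb+\|\Psi\|^2_{\gamma(Y;H^{-g})}\big)dt+2(\Psi^*J^{-2g}V,dw)_Y .
\end{equation}

\subsection{Norm continuity does not suffice}
Peano's theorem fails in infinite dimension \cite{Di,Go}. In Dieudonn\'e's example \cite{Di}, a square root nonlinearity makes all the terms of a null sequence grow at a common rate. We impose this behaviour on the low frequency energies of the fluid, on which the drift has almost no effect. The noise is chosen orthogonal to the velocity, so that these energies have no martingale part.

\begin{proposition}\label{counter}
Let $d\in\{2,3\}$ and $f=0$. There are $v_0\in H$ and a map $G$, bounded and norm continuous from $H$ to $\gamma(Y;H^{s,p}_\sol)$ for all $s\in\R$ and $2\le p<\infty$, such that \eqref{ns} has no martingale solution on any interval $[0,T]$, $T>0$.
\end{proposition}

\begin{proof}
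For $k\ge1$ and $x\in H$ put $Q_k=P_{1/k}$ and $r_k(x)=\|Q_kx\|_H$. Then $r_k(x)\downarrow0$ as $k\to\infty$. Choose $v_0$ with $r_k(v_0)>0$ for all $k$. Let $\mathcal R$ be the Fourier multiplier with symbol $i\operatorname{sgn}\xi_1$. It is a skew-adjoint isometry of the real space $H$ and commutes with every $Q_k$. Define
\[
\sigma(x)=\sum_{k\ge1}\frac{\mathcal R(Q_k-Q_{k+1})x}{\sqrt{r_k(x)+r_{k+1}(x)}},\qquad
G(x)y=\frac{(y,e_1)_Y}{\sqrt{1+\|x\|_H}}\,\sigma(x),
\]
where a term with $r_k(x)=0$ is zero. The terms are mutually orthogonal, and the $k$-th has squared norm $r_k(x)-r_{k+1}(x)$. Together with the skew-adjointness of $\mathcal R$, this gives
\begin{equation}\label{tails}
\|Q_k\sigma(x)\|_H^2=r_k(x),\qquad\lb Q_k\sigma(x),Q_kx\rb=0 .
\end{equation}

Each term of the series is continuous in $x$, also where $r_k(x)=0$, because its squared norm is at most $r_k(x)$. The tails satisfy $\|Q_k\sigma(x')\|_H^2\le r_k(x)+\|x'-x\|_H$. Hence $\sigma:H\to Q_1H$ is continuous, and $\|\sigma(x)\|_H^2\le\|x\|_H$. Since $Q_1H$ embeds continuously in $H^{s,p}_\sol$ for $p\ge2$, the map $G$ is bounded and continuous as stated.

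Suppose that $v$ is a martingale solution, and put $D_k=Q_k[Av+B(v,v)]$. From $\|AQ_k\phi\|_H+\|\nabla Q_k\phi\|_{L^\infty}\le Ck^{-1}\|\phi\|_H$ we get
\[
\|D_k\|_H\le Ck^{-1}\big(\|v\|_H+\|v\|_H^2\big).
\]
By \eqref{sol}, $Q_kv$ is an $H$-valued It\^o process with $d(Q_kv)=-D_k\,dt+Q_kG(v)\,dw$. Write $r_k=r_k(v(t))$. In It\^o's formula for $\|Q_kv\|_H^2$ the martingale term vanishes by \eqref{tails}. So, almost surely, each $r_k^2$ is absolutely continuous and
\[
\frac d{dt}r_k^2=\frac{r_k}{1+\|v\|_H}-2\lb D_k,Q_kv\rb\ge r_k\Big(\frac1{1+\|v\|_H}-2\|D_k\|_H\Big).
\]
Fix a weakly continuous path for which this holds for all $k$. Then $\rho=\sup_t\|v(t)\|_H$ is finite. For all large $k$ the last bracket is at least $c=1/(2+2\rho)$ throughout $[0,T]$. For these $k$, the function $r_k$ starts from a positive value and is nondecreasing, so $r_k'\ge c/2$ a.e. Thus $r_k(v(T))\ge cT/2$ for all large $k$. This contradicts $r_k(v(T))\to0$.
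\end{proof}

\end{document}
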